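\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\title[Asymptotically abelian flows]{Phase transitions for asymptotically abelian flows on the CAR algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the KMS bundle of an arbitrary flow on the CAR algebra is also the KMS bundle of a flow which is asymptotically abelian in norm. Integrable decay of the commutators is a real restriction, since it forces the KMS simplexes to be Bauer, but it still allows them to be pairwise non-isomorphic.
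\end{abstract}

\maketitle

\section{Introduction}

A continuous action $\alpha$ of a locally compact group on a $C^*$-algebra $A$ is \emph{asymptotically abelian} when
\begin{equation}\label{aa}
\lim_{g \to \infty} \|[\alpha_g(a),b]\| = 0
\end{equation}
for all $a,b \in A$. A flow, i.e. an action of $\mathbb R$, is \emph{$L^1$-asymptotically abelian} when $t \mapsto \|[\alpha_t(a),b]\|$ is integrable for all $a,b$ in a dense $*$-subalgebra. These are the ergodic hypotheses of algebraic quantum statistical mechanics, cf. Section 5.4 of \cite{BR}. The first gives return to equilibrium: if $\omega$ is an extremal KMS state and $\psi$ is a state normal to $\omega$, then $\psi \circ \alpha_t \to \omega$. The second is the hypothesis under which Haag, Kastler and Trych-Pohlmeyer derived the KMS condition from stability, \cite{HKT}. Both are hard to verify. The standard example on a UHF algebra is the even part of the free Fermi gas, which has exactly one KMS state at each temperature, and we know of no example on a UHF algebra in the literature which has a phase transition.

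Without ergodic hypotheses the possible phase diagrams are known. Following work of Bratteli, Elliott, Herman and Kishimoto on other simple $C^*$-algebras, \cite{BEH}, \cite{BEK}, Thomsen constructed approximately inner flows on UHF algebras whose simplexes of $\beta$-KMS states are pairwise non-isomorphic, and he asked which sets of inverse temperatures can occur on a UHF algebra, \cite{Th2}. After further progress in \cite{Th3}, Elliott and Thomsen proved that the KMS bundles of flows on a UHF algebra are exactly the proper simplex bundles with a single point over $0$, \cite{ET}. (The definitions are recalled in Section \ref{sec2}.) The flows in \cite{Th2} are almost periodic and those in \cite{Th3} and \cite{ET} are periodic, so none of them satisfies \eqref{aa}, and it is remarked in \cite{Th2} that the examples there are unlikely to be physically significant. One might therefore expect that the irregular phase diagrams disappear when the ergodic hypotheses are imposed. Our main result is that \eqref{aa} excludes none of them, even when it is required in all directions of space-time.

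\begin{thm}\label{main}
Let $d \geq 1$ and let $(S,\pi)$ be a proper simplex bundle such that $\pi^{-1}(0)$ is one point. There is an asymptotically abelian action $\alpha$ of $\mathbb R \times \mathbb R^d$ on the CAR algebra such that the KMS bundle of the flow $t \mapsto \alpha_{(t,0)}$ is isomorphic to $(S,\pi)$ and all its KMS states are invariant under $\mathbb R \times \mathbb R^d$. The flow can be chosen approximately inner if and only if $\pi$ is surjective.
\end{thm}

In particular, every closed set containing $0$ is the set of inverse temperatures of an asymptotically abelian flow on the CAR algebra. Hence the Powers--Sakai conjecture \cite{PS}, which was disproved by Matui and Sato \cite{MS}, also fails for asymptotically abelian flows. Under the $L^1$-condition there is an obstruction, but the extreme variation found in \cite{Th2} survives.

\begin{thm}\label{main2}
\begin{enumerate}
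\item[1)] For an $L^1$-asymptotically abelian flow on a unital $C^*$-algebra and $\beta \neq 0$, the set of $\beta$-KMS states is empty or a Bauer simplex.
\item[2)] There is an approximately inner $L^1$-asymptotically abelian flow on the CAR algebra whose simplexes of $\beta$-KMS states are infinite dimensional for $\beta \neq 0$, and no two of them are affinely homeomorphic.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} consists of two independent constructions, both built from free Fermi gases. The first realizes the bundles with surjective $\pi$. We adjoin to infinitely many gases a sequence of commuting variables, each of which is a function of the next one and of finitely many occupation numbers. The KMS bundle is then an inverse limit, which we identify by an approximate intertwining as in \cite{Th2}. To get \eqref{aa} we let the occupation numbers relax on widely separated time scales, so that at any time only one of them contributes to a commutator, and we make the influence of each of them small. The second construction removes an interval of inverse temperatures. It starts from a periodic flow of the type used in \cite{BEH} and \cite{ET}, where temperatures are excluded by the existence of certain isometries. Using the random matrix method of Haagerup and Thorbj{\o}rnsen, \cite{HT}, we rebuild these isometries from many copies of the algebra and one matrix algebra, in such a way that they almost commute with their former selves once the matrix algebra has been carried away by a Fermi gas.

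We do not claim that the flows come from short range interactions. The theorems concern what the ergodic hypotheses by themselves imply.

\section{KMS bundles and the free Fermi gas}\label{sec2}

A state $\omega$ is \emph{$\beta$-KMS} for a flow $\alpha$ on a unital $C^*$-algebra $A$ when $\omega(ab) = \omega(b\alpha_{i\beta}(a))$ for all analytic $a$ and all $b$. Thus the $0$-KMS states are the trace states. By Proposition 5.3.12 in \cite{BR} an equivalent condition is that
\begin{equation}\label{kms}
\int \lambda(t)\,\omega(a\alpha_t(b))\,\mathrm dt = \int \lambda(t+i\beta)\,\omega(\alpha_t(b)a)\,\mathrm dt
\end{equation}
for all $a,b \in A$ and all $\lambda$ with Fourier transform in $C_c^\infty(\mathbb R)$. We denote the set of $\beta$-KMS states by $S^\alpha_\beta$. The \emph{KMS bundle} of $\alpha$ is the set $\{(\beta,\omega) : \omega \in S^\alpha_\beta\}$, which is closed in the product of $\mathbb R$ and the state space, together with its projection to $\mathbb R$.

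A \emph{proper simplex bundle}, \cite{ET}, is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi : S \to \mathbb R$, such that each fiber $S_\beta = \pi^{-1}(\beta)$ is a possibly empty Choquet simplex and the continuous fiberwise affine functions separate the points of $S$. An isomorphism is a fiberwise affine homeomorphism over $\mathbb R$. The KMS bundle of a flow on a unital separable $C^*$-algebra is a proper simplex bundle. Using a sequence of bounded separating functions, we can realize any proper simplex bundle as a closed subset with convex fibers of $\mathbb R \times Q$, where $Q$ is a compact convex subset of $\ell^2$.

Set $G = \mathbb R \times \mathbb R^d$ and $|g| = |t|+|\mathbf x|$ for $g = (t,\mathbf x)$. For an action $\alpha$ of $G$ we write $\alpha_t = \alpha_{(t,0)}$. KMS states and approximate innerness refer to this flow.

\begin{lemma}\label{basic}
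\begin{enumerate}
\item[1)] If a flow $\delta$ has a unique $\beta$-KMS state $\omega$, then $S^{\delta \otimes \alpha}_\beta = \{\omega \otimes \omega' : \omega' \in S^\alpha_\beta\}$ for every flow $\alpha$.
\item[2)] Let $A_1 \subseteq A_2 \subseteq \cdots$ be unital subalgebras with dense union in $A$, and let $\alpha^n$ be an action of $G$ on $A_n$. Assume that $\alpha^n_g(a)$ converges, uniformly on compact subsets of $G$, for all $a \in \bigcup_n A_n$. Then the limit defines an action $\alpha$ on $A$. If $\omega_n$ is a state of $A$ whose restriction to $A_n$ is $\beta$-KMS for $\alpha^n$, then every weak* limit point of $(\omega_n)$ is in $S^\alpha_\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) If $\psi \in S^{\delta\otimes\alpha}_\beta$ and $b \geq 0$, then $a \mapsto \psi(a \otimes b)$ is a $\beta$-KMS functional for $\delta$ and hence a multiple of $\omega$. 2) If $a_n \in A_n$ and $a_n \to a$, then $\alpha^n_g(a_n) \to \alpha_g(a)$, which gives the group law. The last assertion follows from \eqref{kms}.
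\end{proof}

To recognize the CAR algebra we use the following special case of Corollary E in \cite{TWW}.

\begin{thm}\label{class}
Let $A$ be a unital separable simple nuclear $C^*$-algebra in the UCT class, with a unique trace state, which absorbs the CAR algebra tensorially. If $(K_0(A),[1]) \simeq (\mathbb Z[\frac12],1)$ and $K_1(A) = 0$, then $A$ is isomorphic to the CAR algebra.
\end{thm}

Let $u_g$ be multiplication by $e^{i(t|\mathbf p|^2 - \mathbf x\cdot \mathbf p)}$ on $L^2(\mathbb R^d)$, and let $\delta$ be the action on the algebra of canonical anticommutation relations over $L^2(\mathbb R^d)$ given by $\delta_g(a^*(f)) = a^*(u_gf)$. Throughout the paper $D$ denotes the even subalgebra. It is isomorphic to the CAR algebra, \cite{St}. By a \emph{polynomial} we mean here a polynomial in the operators $a(f),a^*(f)$ with $f \in C_c^\infty(\mathbb R^d\backslash\{0\})$. For two such functions $\langle u_gf,f'\rangle$ tends to $0$ as $g \to \infty$, and it decreases rapidly along the time axis. Hence $\delta$ is asymptotically abelian on $D$, and $\|[\delta_t(a),b]\|$ is integrable for even polynomials $a,b$. The flow is approximately inner on $D$, because $|\mathbf p|^2$ is a strong resolvent limit of finite rank operators.

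\begin{lemma}\label{unique}
For each $\beta$ there is a unique $\beta$-KMS state $\omega_\beta$ for $\delta$ on $D$, and $\omega_\beta(a^*(f)a(f)) = \int |f(\mathbf p)|^2 (1+e^{\beta|\mathbf p|^2})^{-1}\mathrm d\mathbf p$.
\end{lemma}
\begin{proof}
This is known, but we include an argument. By Theorem 5.2.24 in \cite{BR} the statement holds for the full algebra. It therefore suffices to show that an extremal $\beta$-KMS state $\omega$ on $D$ remains KMS when it is extended by $0$ on the odd part. As an invariant factor state, $\omega$ is mixing. Let $u,v$ be linear polynomials with $u$ a self-adjoint unitary, and let $y$ be an odd polynomial. Apply the KMS condition to $\delta_t(u)v$ and $y\delta_t(u)$ and let $t \to \infty$. This gives $\omega(vy) = c\,\omega(y\delta_{i\beta}(v))$, where $c = \omega(u\delta_{i\beta}(u)) = \omega(\delta_{i\beta/2}(u)^*\delta_{i\beta/2}(u)) \geq 0$. Taking $v=y=u$ we get $c^2=1$. Hence $c=1$, and the KMS condition follows by iteration.
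\end{proof}

Fix a unit vector $\mathbf p_0 \in \mathbb R^d$ and set $\chi(g) = t - \mathbf x\cdot\mathbf p_0$. For $E \in \{0,1\}$ and $0<\ell\leq 1$, an \emph{$(E,\ell)$-mode} is a unit vector $f \in C_c^\infty(\mathbb R^d\backslash\{0\})$ supported within distance $\ell$ of $E\mathbf p_0$. Then $\|u_gf - e^{iE\chi(g)}f\| \leq 3\ell|g|$, and the projection $e = a^*(f)a(f)$ satisfies
\begin{equation}\label{mode}
\|\delta_g(e)-e\| \leq 6\ell|g|, \qquad \left|\omega_\beta(e) - (1+e^{\beta E})^{-1}\right| \leq |\beta|\ell \ .
\end{equation}
If $f'$ is a $(0,\ell)$-mode orthogonal to $f$, then $v = a^*(f)(a(f')+a^*(f'))$ is an off-diagonal matrix unit of a unital copy of $M_2$ in $D$, and
\begin{equation}\label{qubit}
\|\delta_g(v) - e^{iE\chi(g)}v\| \leq 6\ell|g| \ .
\end{equation}

\section{Flows from random maps}\label{sec3}

The construction in this section depends on the following data:
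\begin{itemize}
\item cubes $X_n = [0,1]^{r_n}$, $n \geq 1$, with the maximum metric,
\item a partition of $\mathbb N$ into consecutive finite intervals $J_1,J_2,\dots$,
\item an $(E_i,\ell_i)$-mode $f_i$ for each $i \in \mathbb N$, and
\item continuous maps $h_n : \{0,1\}^{J_n} \times X_{n+1} \to X_n$.
\end{itemize}
Let $D_i$ be a copy of $D$ and set $e_i = a^*(f_i)a(f_i) \in D_i$. For a finite set $J$ we identify $C^*(1,e_i : i \in J)$ with $C(\{0,1\}^J)$. Let $D_{[n]}$ be the tensor product of the $D_i$ with $i \in J_1\cup\dots\cup J_{n-1}$, and set $A_n = D_{[n]}\otimes C(X_n)$. Define $A_n \to A_{n+1}$ to be the inclusion on $D_{[n]}$ and $a \mapsto a\circ h_n$ on $C(X_n)$, and let $A$ be the inductive limit. Let $C_n \subseteq A$ be the image of $C(X_n)$. The $e_i$ and the $C_n$ generate a commutative $C^*$-algebra $C$.

For $i \in J_n$ we have $A = D_i \otimes A_i'$, where $A_i'$ is generated by $D_j$, $j \neq i$, and $C_m$, $m>n$. This gives mutually commuting actions $\delta^i = \delta\otimes\id$ on $A$. Every $a \in C$ has a unique decomposition $a = e_ia' + (1-e_i)a''$ with $a',a'' \in C\cap A_i'$, and we call
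$$
I_i(a) = \|a'-a''\| \leq 2\|a\|
$$
the \emph{influence} of $i$ on $a$. By \eqref{mode},
\begin{equation}\label{move}
\|\delta^i_g(a)-a\| \leq 6\ell_i|g|I_i(a) \ .
\end{equation}
We shall always arrange that
\begin{equation}\label{sum}
\sum_i \ell_iI_i(a) < \infty \quad\text{when $a$ is a coordinate function on some $X_n$.}
\end{equation}
Since these functions and the $D_j$ generate $A$, the limit $\alpha_g = \lim_{i} \delta^1_g\delta^2_g\cdots\delta^i_g$ then exists pointwise, uniformly on compact subsets of $G$. It is an action, and its flow is approximately inner because it is a limit of approximately inner flows.

Let $P(X)$ denote the simplex of Borel probability measures on $X$. We identify a point with its Dirac measure. Let $m_{n,\beta}$ be the product measure on $\{0,1\}^{J_n}$ for which $\xi_i=1$ has probability $\omega_\beta(e_i)$, and define $T_n(\beta) : P(X_{n+1}) \to P(X_n)$ by
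$$
T_n(\beta)\mu = (h_n)_*(m_{n,\beta}\times\mu) \ .
$$

\begin{prop}\label{limit}
The KMS bundle of $\alpha$ is isomorphic to
$$
L = \Big\{(\beta,(\mu_n)) \in \mathbb R\times\prod_n P(X_n) : \ \mu_n = T_n(\beta)\mu_{n+1} \ \forall n\Big\} \ ,
$$
and all KMS states are $G$-invariant.
\end{prop}
\begin{proof}
$D_{[n]}$ is a tensor factor of $A$ whose complement contains $C_n$, and $\alpha$ is a tensor product action for this decomposition. By 1) of Lemma \ref{basic}, a $\beta$-KMS state has the form $\omega_\beta\otimes\dots\otimes\omega_\beta\otimes\mu_n$ on $A_n$. States of this form are compatible exactly when $(\beta,(\mu_n)) \in L$. Conversely, the state defined by an element of $L$ is KMS and invariant for $\delta\otimes\dots\otimes\delta\otimes\id$ on each $A_n$. It is therefore $\alpha$-invariant, and it is KMS by 2) of Lemma \ref{basic}. The bijection is clearly a fiberwise affine homeomorphism.
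\end{proof}

Call $\eta>0$ \emph{fine at level $n$} when any two points of $X_n$ within distance $\eta$ are mapped to points within distance $1/n$ by every composition
$$
h_k(\xi^k,\cdot)\circ\dots\circ h_{n-1}(\xi^{n-1},\cdot) : X_n \to X_k, \qquad k \leq n \ .
$$
There are finitely many such maps, so all small $\eta$ are fine. Given $\eta_n$ fine at level $n$, we consider two conditions.
\begin{enumerate}
\item[(A$_n$)] For each $x \in X_{n+1}$ the set $h_n(\{0,1\}^{J_n}\times\{x\})$ is $\eta_n$-dense in $X_n$.
\item[(B$_n$)] Changing one coordinate of $\xi$ moves $h_n(\xi,x)$ by at most $\eta_n$.
\end{enumerate}

\begin{lemma}\label{car}
If (A$_n$) holds for all $n$ and $L$ has only one point over $0$, then $A$ is isomorphic to the CAR algebra.
\end{lemma}
\begin{proof}
A non-zero ideal meets some $D_{[k]}\otimes C_k$. Since $D_{[k]}$ is simple, the ideal contains the image of a function $a \geq 0$ on $X_k$ whose norm in $A$ is $1$. For $n \geq k$ the image of $a$ in $A_n$ is a function of $(\xi^k,\dots,\xi^{n-1},x)$ which is at least $1$ at some point. When $n$ is large, (A$_n$) shows that the image of $a$ in $A_{n+1} = C(X_{n+1},D_{[n+1]})$ has norm at least $\frac12$ at every point of $X_{n+1}$. It is therefore full, and $A$ is simple. The cubes are contractible, so the inclusion $\bigotimes_i D_i \subseteq A$ is an isomorphism on K-theory. Moreover, $A = D_1\otimes A_1'$ absorbs the CAR algebra, and the trace is unique by Proposition \ref{limit}. Theorem \ref{class} applies.
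\end{proof}

\begin{prop}\label{lac}
There are numbers $\ell_i$ with $\sum_i\ell_i<\infty$, and for each $i$ a $(0,\ell_i)$-mode and a $(1,\ell_i)$-mode, with the following property. If each $f_i$ is one of the two modes with index $i$, and (B$_n$) holds for all $n$, then $\alpha$ is asymptotically abelian.
\end{prop}
\begin{proof}
Set $R_0=0$. When the modes with index less than $i$ have been chosen, choose $R_i \geq R_{i-1}+1$ such that $\|[\delta_g(e),e]\| \leq 8^{-i}$ whenever $|g| \geq R_i$ and $e$ is the projection of one of these modes. Set $\ell_i = 2^{-i}/R_i$ and choose the two modes with index $i$ arbitrarily. Then \eqref{sum} holds.

Since $\alpha$ is the tensor product of $\delta$ and an action on $A_j'$, \eqref{aa} holds when $a$ or $b$ is in $D_j$. It remains to consider contractions $a,b \in C$. The conditions (B$_n$) imply that $\lim_i I_i(a) = 0$, first for $a \in C_k$ and then for all $a \in C$.

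Let $R_i \leq |g| \leq R_{i+1}$ and write $a = e_ia'+(1-e_i)a''$. By \eqref{move}, $\sum_{j>i}\|\delta^j_g(a)-a\| \leq 12\cdot 2^{-i}$. Since $\delta^i$ fixes $a''$, it follows that
$$
\|\alpha_g(a) - \delta^1_g\cdots\delta^{i-1}_g(a'')\| \leq I_i(a) + 12\cdot2^{-i} \ .
$$
Let $e_\xi$, $\xi \in \{0,1\}^{i-1}$, be the minimal projections in $C^*(1,e_1,\dots,e_{i-1})$. Write $a'' = \sum_\xi e_\xi a_\xi$ and $b = \sum_\xi e_\xi b_\xi$, where $a_\xi,b_\xi$ are contractions in $C\cap A_1'\cap\dots\cap A_{i-1}'$. Then
$$
[\delta^1_g\cdots\delta^{i-1}_g(a''),b] = \sum_{\xi,\xi'}[\delta^1_g\cdots\delta^{i-1}_g(e_\xi),e_{\xi'}]\,a_\xi b_{\xi'} \ ,
$$
and each term has norm at most $i8^{-i}$. Hence
$$
\|[\alpha_g(a),b]\| \leq 2I_i(a) + (24+i)2^{-i} \ ,
$$
which tends to $0$.
\end{proof}

\section{Bundles with non-empty fibers}\label{sec4}

The aim of this section is the following special case of Theorem \ref{main}.

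\begin{prop}\label{onto}
Let $(S,\pi)$ be a proper simplex bundle such that $\pi$ is surjective and $S_0$ is one point. There is an asymptotically abelian action of $G$ on the CAR algebra whose flow is approximately inner and has KMS bundle $(S,\pi)$, and whose KMS states are $G$-invariant.
\end{prop}

\subsection{Charts}
Let $S \subseteq \mathbb R\times Q$ as in Section \ref{sec2}, with all fibers non-empty. A \emph{tube} is an open subset of $\mathbb R\times Q$ which contains $S$ and has convex fibers.

There are tubes $V_n$ such that $\bigcap_n\overline{V_n} = S$. Indeed, if $(\beta,q)\notin S$, there are a continuous affine function $l$ on $Q$ and a compact neighborhood $J$ of $\beta$ such that $l(q)>0$ and $l<0$ on $S_{\beta'}$ for $\beta' \in J$. The complement of $J\times\{l\geq0\}$ is a tube which misses a neighborhood of $(\beta,q)$, and countably many of these neighborhoods cover the complement of $S$.

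Let $W$ be a tube, $I$ a compact interval and $\epsilon>0$. A \emph{chart} for $(W,I,\epsilon)$ consists of a cube $X$, a tube $W' \subseteq W$ and continuous maps
$$
\phi : I\times P(X) \to Q, \qquad \psi : W'\cap(I\times Q) \to P(X) \ ,
$$
both affine in the second variable, such that
$$
(\beta,\phi(\beta,\mu)) \in W \quad\text{and}\quad \|\phi(\beta,\psi(\beta,q))-q\| < \epsilon
$$
whenever these expressions are defined. It suffices to define $\phi$ and check the first condition on $I\times X$, and then take barycenters.

\begin{lemma}\label{chart}
For every $(W,I,\epsilon)$ there is a chart with $X=[0,1]$.
\end{lemma}
\begin{proof}
Let $\beta \in I$. By Theorem 5.2 in \cite{LL}, the space of continuous affine functions on $S_\beta$ is the closure of an increasing union of finite dimensional subspaces, each spanned by non-negative functions of norm $1$ with sum $1$. Evaluating at points where these functions take the value $1$, we get such functions $l_j$ and points $q_j \in S_\beta$ with $\|\sum_j l_j(q)q_j-q\|<\epsilon$ on $S_\beta$. The restrictions of continuous affine functions on $Q$ are dense. After a perturbation we may therefore assume that the $l_j$ are defined on $Q$, have sum $1$ and are strictly positive on $S_\beta$. The set
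$$
O = \Big\{q \in Q : \ l_j(q)>0 \ \forall j, \ \ \big\|\sum\nolimits_j l_j(q)q_j-q\big\|<\epsilon\Big\}
$$
is open and convex. For $\beta'$ in an open neighborhood $U$ of $\beta$ we have $S_{\beta'}\subseteq O$ and $(\beta',q_j)\in W$ for all $j$.

Cover $I$ by finitely many such sets $U_i$, with associated $O_i$, $l_{ij}$ and $q_{ij}$. Let $(\tau_i)$ be a partition of unity on $I$ with supports in $U_i$, and let $\tau_i' : I\to[0,1]$ be continuous, supported in $U_i$ and equal to $1$ on the support of $\tau_i$. Set $s(\beta) = \sum_i\tau_i(\beta)q_{i1}$. Choose distinct points $x_{ij}\in[0,1]$ and define
$$
\phi(\beta,x_{ij}) = \tau_i'(\beta)q_{ij}+(1-\tau_i'(\beta))s(\beta) \ .
$$
Extend $\phi(\beta,\cdot)$ linearly between consecutive points and constantly beyond the outermost ones. The values lie in the convex fiber of $W$ over $\beta$. Let $W'$ consist of the points $(\beta,q)\in W$ such that $q \in O_i$ whenever $\beta$ is in the support of $\tau_i$. Let $\psi(\beta,q)$ be the measure with mass $\tau_i(\beta)l_{ij}(q)$ at $x_{ij}$. Then $\phi(\beta,\psi(\beta,q)) = \sum_{i,j}\tau_i(\beta)l_{ij}(q)q_{ij}$, which is within $\epsilon$ of $q$.
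\end{proof}

\subsection{The intertwining}\label{inter}
We give $P(X)$ the Kantorovich metric, so that $\dist(\mu,\mu')$ is the supremum of $|\mu(a)-\mu'(a)|$ over the $1$-Lipschitz functions $a$. The data of Section \ref{sec3} will be chosen by the following recursion.

Begin with a chart $(X_1,W_1,\phi_1,\psi_1)$ for $(V_1,[-1,1],\epsilon_1)$, where $\epsilon_1=1$. Suppose that the first $n$ charts and $h_1,\dots,h_{n-1}$ have been chosen.
\begin{enumerate}
\item[1)] Choose $\eta_n<1$, fine at level $n$, such that when $|\beta|\leq n$ and $\mu,\mu'\in P(X_n)$ are within distance $4\eta_n$, then $\|\phi_n(\beta,\mu)-\phi_n(\beta,\mu')\|\leq\epsilon_n$, and the images of $\mu,\mu'$ under $T_k(\beta)\cdots T_{n-1}(\beta)$ are within distance $1/n$ for all $k\leq n$.
\item[2)] Choose $\epsilon_{n+1}\leq\epsilon_n/2$ such that when $|\beta|\leq n$, $q\in S_\beta$, $q'\in Q$ and $\|q-q'\|\leq4\epsilon_{n+1}$, then $(\beta,q')\in W_n$ and $\dist(\psi_n(\beta,q),\psi_n(\beta,q'))\leq\eta_n$.
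\item[3)] Choose a chart $(X_{n+1},W_{n+1},\phi_{n+1},\psi_{n+1})$ for $(W_n\cap V_{n+1},[-n-1,n+1],\epsilon_{n+1})$, and set $\kappa_n(\beta,x) = \psi_n(\beta,\phi_{n+1}(\beta,x))$.
\item[4)] Choose $J_n$, the modes $f_i$ for $i\in J_n$, and $h_n$ such that (A$_n$) holds and
\begin{equation}\label{approx}
\dist(T_n(\beta)x,\kappa_n(\beta,x))\leq\eta_n, \qquad |\beta|\leq n,\ x\in X_{n+1} \ .
\end{equation}
\end{enumerate}
Step 4) will be carried out in one way below and in another in Section \ref{sec6}.

\begin{lemma}\label{iso}
For data chosen in this way, $L$ is isomorphic to $S$.
\end{lemma}
\begin{proof}
Let $|\beta|\leq n$ and $\mu\in P(X_{n+1})$. Integrating \eqref{approx} gives
\begin{equation}\label{e1}
\dist\big(T_n(\beta)\mu,\psi_n(\beta,\phi_{n+1}(\beta,\mu))\big)\leq\eta_n \ ,
\end{equation}
and hence, by 1) and the definition of a chart,
\begin{equation}\label{e2}
\|\phi_n(\beta,T_n(\beta)\mu)-\phi_{n+1}(\beta,\mu)\|\leq2\epsilon_n \ .
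\end{equation}
For $(\beta,(\mu_n))\in L$ the limit $q=\lim_n\phi_n(\beta,\mu_n)$ therefore exists, and $\|q-\phi_n(\beta,\mu_n)\|\leq4\epsilon_n$ when $n\geq|\beta|$. Since $(\beta,q)\in\overline{V_k}$ for all $k$, we obtain a continuous fiberwise affine map $L\to S$.

By \eqref{e1} and 2), $\dist(\mu_n,\psi_n(\beta,q))\leq2\eta_n$ for $n\geq|\beta|$. By 1), two elements of $L$ with the same image then have their first $n$ coordinates within distance $1/n$ for all large $n$. So the map is injective.

Let $(\beta,q)\in S$. For $|\beta|\leq n\leq m$ set $\mu^m_n = T_n(\beta)\cdots T_{m-1}(\beta)\psi_m(\beta,q)$. Then $\|\phi_n(\beta,\mu^m_n)-q\|\leq4\epsilon_n$ by \eqref{e2}. Letting $m\to\infty$ along a subsequence we get an element of $L$ with image $(\beta,q)$. Thus the map is bijective, and it is a homeomorphism because both bundles are proper.
\end{proof}

Markov operators on an interval were approximated by averages of point maps in \cite{Th1}. The next proof does this for all $\beta$ at once, and with small influences.

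\begin{proof}[Proof of Proposition \ref{onto}]
We use the charts of Lemma \ref{chart} and the modes of Proposition \ref{lac}. By Lemma \ref{iso} and the results of Section \ref{sec3}, it suffices to carry out step 4) so that (B$_n$) also holds.

Let $\kappa'$ be the mixture of $\kappa_n$ and Lebesgue measure with weights $1-\eta_n/2$ and $\eta_n/2$. Let
$$
\Theta(\beta,x,u) = \min\{y\in[0,1] : \kappa'(\beta,x)([0,y])\geq u\}, \qquad u\in[0,1],
$$
be its quantile function. As a function of $u$ it is $2/\eta_n$-Lipschitz, maps onto $[0,1]$ and takes Lebesgue measure to $\kappa'(\beta,x)$. Weak convergence of measures implies convergence of the quantile functions at points of continuity, so $\Theta$ is jointly continuous. Choose a continuous $b:[0,1]\to[-n,n]$ such that $b((1+e^\beta)^{-1})=\beta$ when $|\beta|\leq n$.

Let $J_n$ consist of the next $2N$ indices. Take $E_i=1$ on the first half $J'$ and $E_i=0$ on the second half $J''$. With $\Phi$ the standard normal distribution function, set
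$$
h_n(\xi,x) = \Theta\Big(b\Big(\frac1N\sum_{i\in J'}\xi_i\Big),\ x,\ \Phi\Big(\frac1{\sqrt N}\sum_{i\in J''}(2\xi_i-1)\Big)\Big) \ .
$$
By uniform continuity, the largest change in $h_n$ caused by one coordinate of $\xi$ tends to $0$ as $N\to\infty$. The values of the third argument become dense in $[0,1]$. So (A$_n$) and (B$_n$) hold for large $N$.

Suppose for a moment that $\xi_i=1$ had probability exactly $(1+e^{\beta E_i})^{-1}$. By the law of large numbers and the central limit theorem, the law of $h_n(\xi,x)$ would converge to $\kappa'(\beta,x)$, uniformly in $|\beta|\leq n$ and $x$. By \eqref{mode} this product measure can be coupled with $m_{n,\beta}$ so that the expected number of differing coordinates is at most $n\sum_i\ell_i$, which does not depend on $N$. Hence $T_n(\beta)x\to\kappa'(\beta,x)$ uniformly as well, and \eqref{approx} holds for large $N$.
\end{proof}

\section{Removing temperatures}\label{sec5}

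In this section we prove the following, and then complete the proof of Theorem \ref{main}.

\begin{prop}\label{gap}
Let $F$ be the complement in $\mathbb R$ of a bounded open interval, and assume that $0\in F$. There is an asymptotically abelian action of $G$ on the CAR algebra with exactly one $\beta$-KMS state for $\beta\in F$ and none for $\beta\notin F$.
\end{prop}

\subsection{A periodic flow}
We first construct a periodic flow with these KMS states by the method of \cite{BEH}, \cite{Th3} and \cite{ET}. We need to know its dimension group explicitly.

Consider $\Lambda=\mathbb Z[\frac12][x,x^{-1},(1+x)^{-1}]$ as a ring of functions on $]0,\infty[$, and set $F'=\{e^{-\beta}:\beta\in F\}$. We write $f=O(h)$ when $f/h$ is bounded near $0$ and near $\infty$. Set
$$
\Lambda^+ = \{0\}\cup\{f\in\Lambda: f>0\}, \qquad \Lambda_F^+=\{0\}\cup\{f\in\Lambda: f>0\text{ on }F'\} \ .
$$
By P\'olya's theorem, $\Lambda^+$ consists of the functions $2^{-k}(1+x)^{-k}p$, where $p$ belongs to the set $\mathbb N[x^{\pm1}]$ of Laurent polynomials with non-negative integer coefficients.

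\begin{lemma}
$(\Lambda,\Lambda_F^+)$ is a dimension group.
\end{lemma}
\begin{proof}
Only interpolation is not obvious, and we may assume that $f_1,f_2<h_1,h_2$ on $F'$. In the variable $s=x/(1+x)$ we have $\Lambda=\mathbb Z[\frac12][s,s^{-1},(1-s)^{-1}]$. The function $k=\frac12(\max_i f_i+\min_j h_j)$ agrees with an element of $\Lambda$ near $s=0$ and with another near $s=1$. On $F'$ its distance to each $f_i$ and $h_j$ is at least $cs^m(1-s)^m$, for some $c>0$ and $m$. By the Chinese remainder theorem there is $k'\in\Lambda$ such that $(k-k')s^{-m}(1-s)^{-m}$ extends continuously to $[0,1]$. Approximate this function within $c/2$ by $P\in\mathbb Z[\frac12][s]$. Then $k'+s^m(1-s)^mP$ interpolates.
\end{proof}

By \cite{EHS} and \cite{El} there is a stable AF algebra $\mathfrak A'$ with this dimension group, and an automorphism $\theta'$ which induces multiplication by $x$ and preserves a dense increasing union of finite dimensional subalgebras. Set
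$$
\mathfrak A=\mathfrak A'\otimes M_2^{\otimes\mathbb Z}\otimes M_2^{\otimes\mathbb N}, \qquad \theta=\theta'\otimes\text{shift}\otimes\id \ .
$$
This changes neither the dimension group nor the induced automorphism. Let $\mathfrak A_1\subseteq\mathfrak A_2\subseteq\cdots$ be finite dimensional subalgebras whose union $\mathfrak A_\infty$ is dense and satisfies $\theta(\mathfrak A_\infty)=\mathfrak A_\infty$. Choose a projection $e\in\mathfrak A'$ of class $1$ and set
$$
B=e(\mathfrak A\rtimes_\theta\mathbb Z)e \ .
$$
Let $u$ be the canonical unitary, so that $\theta=\Ad u$, and let $\gamma$ be the dual flow, $\gamma_t(u)=e^{it}u$.

\begin{lemma}\label{B}
$B$ is isomorphic to the CAR algebra, and $\gamma$ has exactly one $\beta$-KMS state on $B$ for $\beta\in F$ and none for $\beta\notin F$.
\end{lemma}
\begin{proof}
If $f,h\in\Lambda_F^+$ and $f\neq0$, then $h\leq n(x^n+x^{-n})f$ for large $n$. So $\mathfrak A$ has no non-trivial $\theta$-invariant ideals. Given $K$, there are projections $y\neq0$ arbitrarily far out in $M_2^{\otimes\mathbb Z}$ with $y\theta^k(y)=0$ for $0<|k|\leq K$. Compressing by them shows in the usual way that every non-zero ideal of the crossed product meets $\mathfrak A$. Hence the crossed product is simple.

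Every trace state $\tau$ on $B$ is $\gamma$-invariant. To see this, let $b=au^k\in B$ with $a\in\mathfrak A_\infty$ and $k\neq0$. Choose a set of $m$ sites far out in $\mathbb Z$, disjoint from its translate by $k$. Let $y_\xi$ be the minimal diagonal projections of these sites, and set $y=\sum_\xi y_\xi\theta^k(y_\xi)$. Then $\tau(b)=\sum_\xi\tau(y_\xi by_\xi)=\tau(yb)$ and $\tau(ye)=2^{-m}$. Hence $|\tau(b)|\leq2^{-m/2}\|b\|$, and $\tau(b)=0$.

By Corollary 4.2 in \cite{ET}, the invariant $\beta$-KMS states correspond bijectively to the positive homomorphisms $\varphi:\Lambda\to\mathbb R$ with $\varphi(1)=1$ and $\varphi(xf)=e^{-\beta}\varphi(f)$. The only candidate is evaluation at $e^{-\beta}$, which is positive exactly when $\beta\in F$. Finally, the Pimsner--Voiculescu sequence gives $K_1(B)=0$ and $K_0(B)=\Lambda/(1-x)\Lambda=\mathbb Z[\frac12]$ with $[e]=1$. Theorem \ref{class} applies.
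\end{proof}

In a $C^*$-algebra with a $2\pi$-periodic flow, an element has \emph{degree} $k$ when the flow multiplies it by $e^{ikt}$. Let $p=\sum_ix^{m_i}$ and $q=\sum_jx^{n_j}$ be non-zero elements of $\mathbb N[x^{\pm1}]$. A \emph{$(p,q)$-matrix} is a matrix $v=(v_{ji})$ in which $v_{ji}$ has degree $m_i-n_j$. It is a \emph{$(p,q)$-isometry} when also $v^*v=1$.

If $q-p\in\Lambda_F^+$, there is a $(p,q)$-isometry over $B$. Indeed, there is a matrix $w$ over $\mathfrak A$ with $w^*w=\diag(\theta^{m_i}(e))$ and $ww^*\leq\diag(\theta^{n_j}(e))$, and we can take $v_{ji}=u^{-n_j}w_{ji}u^{m_i}$.

Let $\mathcal P$ be the set of pairs $(p,q)$ such that $q-p>0$ on $F'$ and $q=O(q-p)$. For such a pair $kq-(k+1)p\in\Lambda_F^+$ when $k$ is large. Divide the blocks of a $((k+1)p,kq)$-isometry by $\sqrt k$. This gives finitely many $(p,q)$-matrices $a_l$ over $B$ with
\begin{equation}\label{margin}
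\sum_la_l^*a_l=c1, \qquad \sum_la_la_l^*\leq1, \qquad c=\frac{k+1}k>1 \ .
\end{equation}

\subsection{Reduction to isometries}
Let $\mathcal U$ be the universal unital $C^*$-algebra generated by the entries of isometric matrices $v^{p,q}$, one for each $(p,q)\in\mathcal P$. Give it the flow for which $v^{p,q}$ is a $(p,q)$-isometry. Let $R=M_2^{\otimes\mathbb N}$, with the product of the flows $\Ad\diag(1,e^{iEt})$, where $E$ is alternately $0$ and $1$. We denote all these periodic flows, and their tensor products, by $\gamma$.

\begin{lemma}\label{embed}
There are unital completely positive maps $\varphi_n:B\to R\otimes\mathcal U$ such that for all $a,b\in B$,
$$
\|\varphi_n(ab)-\varphi_n(a)\varphi_n(b)\|\to0, \qquad \sup_t\|\gamma_t(\varphi_n(b))-\varphi_n(\gamma_t(b))\|\to0 \ .
$$
\end{lemma}
\begin{proof}
Let $\mathbb K$ be the compact operators on $\ell^2(\mathbb Z\times\mathbb N)$, with the flow generated by the first coordinate. The shift $\Sigma$ in that coordinate has degree $1$. Let $\mathcal E$ be the fixed point algebra of $\mathbb K\otimes R\otimes\mathcal U$, which is stable, and let $V$ be its Murray--von Neumann semigroup. Let $x$ act on $V$ by $\Ad\Sigma$. Since $V$ is the inductive limit of the corresponding semigroup for $\mathcal U$ under multiplication by $2(1+x)$, both $2$ and $1+x$ act bijectively. Thus $V$ is a module over $\Lambda^+$. Let $e_0\in\mathbb K$ be a diagonal rank one projection with first coordinate $0$. For $a\in\Lambda^+$ we also write $a$ for $a[e_0\otimes1]\in V$. Then $p\leq q$ in $V$ for $(p,q)\in\mathcal P$.

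We extend $\Lambda^+\to V$ to $\Lambda_F^+$. Call $w\in V$ a \emph{model} of $f\in\Lambda_F^+\backslash\{0\}$ when there are $p,q\in\Lambda^+$ and $n\in\mathbb N$ such that $q-p=f$, $q=O(f)$, and in $V$,
$$
p+w=q\leq nw \ .
$$
Models exist. Choose $a=2^{-k}x^i(1+x)^j$ such that $a<f/2$ on $F'$ and $f=O(a)$. For some $z=2^m(1+x)^m$ we can write $z(f-a)=q_0-p_0$ with $(p_0,q_0)\in\mathcal P$, because $z(f-a)$ is then an integral Laurent polynomial with positive extreme coefficients. If $p_0+w_0=q_0$ in $V$, then $a+z^{-1}w_0$ is a model of $f$, with $p=z^{-1}p_0$ and $q=a+z^{-1}q_0$.

Models are unique. If $w'$ is another one, given by $p',q'$, then $w+r=w'+r$ for $r=p+p'$. By induction $nw+r=nw'+r$ for all $n$. Since $r=O(f)$, there is a power $n$ of $2$ such that $r\leq nw$ and $r\leq nw'$. Then $2nw=nw+nw'=2nw'$, and $w=w'$.

A sum of models is a model of the sum. We therefore get an additive map $\Lambda_F^+\to V$ which commutes with $x$ and takes $1$ to $[e_0\otimes1]$. As $\mathcal E$ is stable, this map is induced by a $*$-homomorphism $\varphi:\mathfrak A_\infty\to\mathcal E$ with $\varphi(e)=e_0\otimes1$. The homomorphisms $\varphi\circ\theta$ and $\Ad\Sigma\circ\varphi$ induce the same map into $V$, so on $\mathfrak A_n$ they are conjugate by a partial isometry in $\mathcal E$. Hence there is $w_n\in\mathbb K\otimes R\otimes\mathcal U$ of degree $1$ with
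$$
w_n^*w_n=\varphi(1_{\mathfrak A_n}), \qquad w_n\varphi(a)w_n^*=\varphi(\theta(a)), \quad a\in\mathfrak A_n \ .
$$
Interpret negative powers of $w_n$ as powers of $w_n^*$. Then $au^k\mapsto(\varphi(a)w_n^k)_n$, $a\in\mathfrak A_\infty$, defines a $*$-homomorphism into the bounded sequences modulo the null sequences, since each algebraic relation holds for all large $n$. It extends to $\mathfrak A\rtimes_\theta\mathbb Z$ and restricts to a unital $*$-homomorphism $B\to\ell^\infty(R\otimes\mathcal U)/c_0(R\otimes\mathcal U)$. Let $(\varphi_n)$ be a unital completely positive lift, which exists by the Choi--Effros theorem. It is asymptotically equivariant because $\varphi(a)w_n^k$ has degree $k$.
\end{proof}

\subsection{Decoupling by random matrices}
Let $M$ be a matrix algebra or a UHF algebra. For $y,z\in M\otimes B^{\otimes N}$ set
$$
\Delta(y,z)=\sup\left\|\left[(\id\otimes\sigma)(y)_{13},\,(\id\otimes\sigma')(z)_{23}\right]\right\| \ .
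$$
The supremum is over all $\sigma=\sigma_1\otimes\dots\otimes\sigma_N$ and $\sigma'=\sigma_1'\otimes\dots\otimes\sigma_N'$, where $\sigma_j,\sigma_j'$ are unital $*$-homomorphisms from $B$ into an arbitrary $C^*$-algebra $Z_j$. The subscripts refer to the three legs of $M\otimes M\otimes(Z_1\otimes\dots\otimes Z_N)$. So $y$ and $z$ get separate copies of $M$, but they share the rest. In each variable $\Delta$ is a seminorm satisfying the Leibniz inequality, and $\Delta(y,z)\leq2\|y\|\|z\|$.

We need the following results, Theorems 3.3, 4.5 and 8.7 in \cite{HT}. A \emph{Gaussian matrix} is an $n\times n$ matrix with independent standard complex Gaussian entries, scaled to have variance $1/n$.

\begin{thm}[Haagerup and Thorbj{\o}rnsen]\label{HT}
Let $a_1,\dots,a_r$ be rectangular matrices over a unital exact $C^*$-algebra such that $\sum a_l^*a_l\leq c1$ and $\sum a_la_l^*\leq1$, where $c\geq1$. Set $\Gamma=\sum_lY_l\otimes a_l$, where the $Y_l$ are independent Gaussian matrices.
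\begin{enumerate}
\item[1)] $\mathbb E\exp(t\Gamma^*\Gamma)\leq\exp((\sqrt c+1)^2t+(c+1)^2t^2/n)1$ for $0\leq t\leq n/(2c)$.
\item[2)] If $\sum a_l^*a_l=c1$, then with probability tending to $1$ as $n\to\infty$, the spectrum of $\Gamma^*\Gamma$ lies in any given neighborhood of $[(\sqrt c-1)^2,(\sqrt c+1)^2]$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{chaos}
Let $(Y_j,Y_j')$, $j=1,\dots,N$, be independent pairs of Gaussian matrices, where $Y_j'$ is $Y_j$, or $Y_j^*$, or independent of $Y_j$. Then
$$
\limsup_{n\to\infty}\ \mathbb E\max_{\varepsilon\in\{\pm1\}^N}\Big\|\sum_j\varepsilon_jY_j\otimes Y_j'\Big\|\leq18\sqrt N \ .
$$
\end{lemma}
\begin{proof}
Let $b_j\in M_n$ be contractions and set $\Gamma_\varepsilon=N^{-1/2}\sum_j\varepsilon_jY_j\otimes b_j$. Apply 1) of Theorem \ref{HT} with $c=1$ and $t=n/2$, and take the trace. This gives $\mathbb E\exp(\frac n2\max_\varepsilon\|\Gamma_\varepsilon\|^2)\leq2^Nn^2e^{3n}$. By Jensen's inequality $\mathbb E\max_\varepsilon\|\Gamma_\varepsilon\|\leq3$ for large $n$, uniformly in the $b_j$. In the same way $\mathbb E\max_j\|Y_j\|\leq3$ for large $n$. So when the two families are independent of each other, the expectation in the lemma is at most $9\sqrt N$.

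The general case follows by the standard decoupling argument for Gaussian chaos. Write the sum as $T_\varepsilon(Y,Y)$, where $T_\varepsilon$ is real bilinear in the underlying Gaussian vector $Y$, with the two arguments entering the two tensor legs. Let $\tilde Y$ be an independent copy of $Y$. Then $Y^\pm=(Y\pm\tilde Y)/\sqrt2$ are independent copies of $Y$, and
$$
T_\varepsilon(Y,Y)-T_\varepsilon(\tilde Y,\tilde Y)=T_\varepsilon(Y^+,Y^-)+T_\varepsilon(Y^-,Y^+) \ .
$$
By Jensen's inequality $\mathbb E\max_\varepsilon\|T_\varepsilon(Y,Y)-\mathbb ET_\varepsilon(Y,Y)\|\leq18\sqrt N$. Finally, $\mathbb E(Y_j\otimes Y_j')$ is either $0$ or $1/n$ times the flip.
\end{proof}

\begin{lemma}\label{decouple}
Let $\mathcal G\subseteq\mathcal U$ be compact and $\epsilon>0$. There are $N$, a power $n$ of $2$, and an equivariant unital $*$-homomorphism $\rho:\mathcal U\to M_n\otimes B^{\otimes N}$, with trivial flow on $M_n$, such that $\Delta(\rho(y),\rho(z))\leq\epsilon$ for $y,z\in\mathcal G$.
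\end{lemma}
\begin{proof}
By the properties of $\Delta$, we may assume that $\mathcal G$ consists of the entries of $v^{p,q}$ and their adjoints for $(p,q)$ in a finite set $\mathcal P_0$. For $(p,q)\notin\mathcal P_0$ let $\rho(v^{p,q})$ be any $(p,q)$-isometry over the first copy of $B$. For $(p,q)\in\mathcal P_0$ take $a_l$ as in \eqref{margin}, let $a_l^{(j)}$ be its copy over the $j$'th factor of $B^{\otimes N}$, and set
$$
\Gamma=\Gamma^{p,q}=\frac1{\sqrt N}\sum_{j=1}^N\sum_lY_{jl}^{p,q}\otimes a_l^{(j)} \ ,
$$
where all the Gaussian matrices are independent. This is a $(p,q)$-matrix over $M_n\otimes B^{\otimes N}$, and its coefficients $N^{-1/2}a_l^{(j)}$ satisfy \eqref{margin}. By 2) of Theorem \ref{HT} there is a compact interval $K\subseteq\,]0,\infty[$, independent of $N$, which contains the spectra of all the $\Gamma^*\Gamma$ with probability tending to $1$ as $n\to\infty$. On this event we define, as in \cite{HT},
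$$
\rho(v^{p,q})=\Gamma(\Gamma^*\Gamma)^{-1/2} \ .
$$
This is a $(p,q)$-isometry. Approximate the inverse square root on $K$ by a polynomial. The polynomial does not depend on $n$ or $N$, so it suffices to make $\Delta(s,s')$ small when $s$ and $s'$ are entries of the matrices $\Gamma^{p,q}$ or their adjoints.

In the commutator defining $\Delta(s,s')$, terms with different indices $j$ commute. The commutator is therefore a sum of terms
$$
\frac1N\sum_{j=1}^NY_j\otimes Y_j'\otimes z_j \ ,
$$
with $(Y_j,Y_j')$ as in Lemma \ref{chaos} and $z_j\in Z_j$. The number of terms and the norms $\|z_j\|$ are bounded independently of $n$, $N$, $\sigma$ and $\sigma'$. The real parts of the $z_j$ commute with each other, and so do the imaginary parts. By convexity the norm of such a term is at most
$$
2\max_j\|z_j\|\cdot\frac1N\max_{\varepsilon\in\{\pm1\}^N}\Big\|\sum_j\varepsilon_jY_j\otimes Y_j'\Big\| \ .
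$$
By Lemma \ref{chaos} and Markov's inequality there is a constant $C_0$, independent of $N$, such that for large $n$ all the $\Delta(s,s')$ are at most $C_0/\sqrt N$ with probability at least $\frac12$. Choose first $N$ and then $n$ large.
\end{proof}

From now on $G$ acts on $B$ by $\gamma_g=\gamma_{\chi(g)}$.

\begin{lemma}\label{split}
Let $\mathcal G\subseteq B$ be compact and $r,\epsilon>0$. There are $m$, $N$ and a unital $*$-homomorphism $\iota:B\to D^{\otimes m}\otimes B^{\otimes N}$ such that for $a,b\in\mathcal G$ and $|g|\leq r$,
$$
\|(\delta_g^{\otimes m}\otimes\gamma_g^{\otimes N})(\iota(b))-\iota(\gamma_g(b))\|\leq\epsilon, \qquad \Delta(\iota(a),\iota(b))\leq\epsilon \ .
$$
\end{lemma}
\begin{proof}
We may assume that $\mathcal G$ is $\gamma$-invariant. The domain and the target are CAR algebras. By stability of matrix units, a unital completely positive map between them which is sufficiently multiplicative is close on $\mathcal G$ to a unital $*$-homomorphism. So it suffices to find such maps satisfying the two estimates.

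Take $\varphi_n$ from Lemma \ref{embed} with $n$ large. Composing with a trace preserving conditional expectation on $R$, we may assume that it takes values in $R_0\otimes\mathcal U$, where $R_0$ is a product of finitely many of the factors of $R$. Compose with $\id\otimes\rho$, where $\rho$ is given by Lemma \ref{decouple} for the matrix coefficients of $\varphi_n(\mathcal G)$ and a small tolerance. We get a map into $M\otimes B^{\otimes N}$ which satisfies the estimate on $\Delta$. Here $M$ is a tensor product of copies of $M_2$, say $m$ of them, each with a flow $\Ad\diag(1,e^{iEt})$, $E\in\{0,1\}$. Embed each of them in its own copy of $D$ by \eqref{qubit}, with $\ell$ small. This does not change $\Delta$, and it gives the first estimate.
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Proposition \ref{gap}]
We construct algebras $A_n=D^{\otimes m_n}\otimes B^{\otimes N_n}$ with the product actions $\alpha^n$, starting from $A_0=B$. The inclusion $A_n\subseteq A_{n+1}$ is obtained by applying a homomorphism $\iota_n$ from Lemma \ref{split} to each copy of $B$. The limit $A$ is an inductive limit of CAR algebras and hence a CAR algebra.

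Along the way we choose increasing finite sets $\mathcal K_n\subseteq A_n$ whose union contains a dense subset of every $A_m$, numbers $r_n$ increasing to $\infty$, and numbers $\epsilon_n>0$ with $\epsilon_{n+1}\leq\epsilon_n/2$. These are chosen before $\iota_n$. Approximate the elements of $\mathcal K_n$ by sums of elementary tensors, and apply Lemma \ref{split} with a set $\mathcal G$ containing their factors from $B$ and with a small tolerance. In this way we arrange that
$$
\|\alpha_g^{n+1}(a)-\alpha_g^n(a)\|\leq\epsilon_n, \qquad a\in\mathcal K_n,\ |g|\leq r_n \ .
$$
Then $\alpha^n$ converges to an action $\alpha$, and
\begin{equation}\label{close}
\|\alpha_g(a)-\alpha_g^n(a)\|\leq2\epsilon_n, \qquad a\in\mathcal K_n,\ |g|\leq r_n \ .
\end{equation}

\emph{Commutators.} The inclusions and the actions beyond $A_{n+1}$ respect its tensor decomposition. Hence $A=D^{\otimes m_{n+1}}\otimes Z^{\otimes N_{n+1}}$ for an algebra $Z\supseteq B$, and $\alpha$ is a product of copies of $\delta$ and of an action $\zeta$ on $Z$. Let $a,b$ belong to the same copy of $B$ in $A_n$. Then
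$$
\alpha_g(a)=(\delta_g^{\otimes m}\otimes\sigma)(\iota_n(a)), \qquad b=(\id\otimes\sigma')(\iota_n(b)) \ ,
$$
where $\sigma_j=\zeta_g|_B$ and $\sigma_j'$ is the inclusion $B\subseteq Z$. Let $M\subseteq D^{\otimes m}$ be a unital full matrix subalgebra. For large $g$ the map $\delta_g^{\otimes m}|_M$ is close in norm to a unital embedding into the commutant of $M$, and together with $M$ this embedding gives a copy of $M\otimes M$. Approximating $\iota_n(a)$ and $\iota_n(b)$ from $M\otimes B^{\otimes N}$, we find that
$$
\limsup_{g\to\infty}\|[\alpha_g(a),b]\|\leq\Delta(\iota_n(a),\iota_n(b)) \ ,
$$
regardless of the later choices. Elements from different tensor factors of $A_n$ commute for all $g$, and $\delta$ is asymptotically abelian. So if the tolerance for $\iota_n$ is small enough, the Leibniz rule gives $\limsup_g\|[\alpha_g(a),b]\|\leq\epsilon_n$ for $a,b\in\mathcal K_n$. Then $\alpha$ is asymptotically abelian.

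\emph{KMS states.} By Lemmas \ref{basic}, \ref{unique} and \ref{B}, $\alpha^n$ has a unique $\beta$-KMS state $\omega_\beta^n$ for $\beta\in F$, depending continuously on $\beta$, and none for $\beta\notin F$. By 2) of Lemma \ref{basic}, $S^\alpha_\beta\neq\emptyset$ for $\beta\in F$.

To exclude other KMS states we choose $\mathcal K_n$ in two steps when $n\geq1$. First choose a finite set $\mathcal K_n'$ which takes care of the density. Consider the pairs $(\beta,\omega)$, with $|\beta|\leq n$ and $\omega$ a state of $A_n$, such that either $\beta$ has distance at least $1/n$ from $F$, or $\beta\in F$ and $|\omega(a)-\omega_\beta^n(a)|\geq1/n$ for some $a\in\mathcal K_n'$. These pairs form a compact set which is disjoint from the KMS bundle of $\alpha^n$. There are therefore finitely many instances of \eqref{kms}, and a positive constant, such that each pair violates one of the instances by at least that constant. Let $\mathcal K_n\supseteq\mathcal K_n'$ contain the elements which occur in these instances. By \eqref{close}, if $r_n$ is large and $\epsilon_n$ is small, none of the pairs is the restriction of a point in the KMS bundle of $\alpha$. It follows that $S^\alpha_\beta$ is empty for $\beta\notin F$ and has one element for $\beta\in F$.
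\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An approximately inner flow on a UHF algebra has $\beta$-KMS states for all $\beta$, \cite{PS}. In view of Proposition \ref{onto}, it remains to realize $S\subseteq\mathbb R\times Q$ when the closed set $\pi(S)$ is not all of $\mathbb R$.

Over each bounded component $]a,b[$ of $\mathbb R\backslash\pi(S)$, add to $S$ a segment from a point of $S_a$ to a point of $S_b$. Over an unbounded component, add a horizontal half-line starting in $S$. The resulting set $\tilde S$ is closed, because a limit of points from distinct segments is a convex combination of two points in one fiber of $S$. So $\tilde S$ is a proper simplex bundle with non-empty fibers. Let $\alpha^0$ be an action which realizes it, as in Proposition \ref{onto}.

Write $\mathbb R\backslash\pi(S)$ as a union of bounded open intervals $U_k$, $k\geq1$, and let $\alpha^k$ be the action given by Proposition \ref{gap} for $\mathbb R\backslash U_k$. The action $\alpha'=\bigotimes_{k\geq1}\alpha^k$ has a unique $\beta$-KMS state for $\beta\in\pi(S)$, necessarily $G$-invariant, and none for other $\beta$. The action $\alpha^0\otimes\alpha'$ on the CAR algebra is asymptotically abelian. By 1) of Lemma \ref{basic} its KMS states are $G$-invariant, and restriction to the first factor is an isomorphism of its KMS bundle onto the part of $\tilde S$ over $\pi(S)$, which is $S$.
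\end{proof}

\section{Extreme variation with integrable commutators}\label{sec6}

We now prove Theorem \ref{main2}. The first part rests on the relation between correlations and commutators in a KMS state, which is also the basis of \cite{HKT}.

\begin{proof}[Proof of 1) in Theorem \ref{main2}]
Let $a$ be a self-adjoint element of the dense subalgebra. For $\omega\in S^\alpha_\beta$ write $\omega(a\alpha_t(a))=\int e^{its}\,\mathrm d\nu_\omega(s)$. The function $\omega\mapsto\nu_\omega(\{0\})$ is affine and dominates $\omega(a)^2$. Equality holds when $\omega$ is extremal, since $\omega$ is then mixing. By strict convexity of the square, $\omega$ is extremal if and only if equality holds for all such $a$. So it suffices to show that $\omega\mapsto\nu_\omega(\{0\})$ is continuous.

By the KMS condition, $\omega([a,\alpha_t(a)])=\int e^{its}(1-e^{-\beta s})\,\mathrm d\nu_\omega(s)$. Let $\epsilon$ be so small that $(1-e^{-\beta s})/(\beta s)\geq\frac12$ for $|s|\leq\epsilon$. Apply Fourier inversion, integrate against $1/(\beta s)$ over $\eta<|s|<\epsilon$, and let $\eta\to0$. This gives
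$$
\nu_\omega(\{0<|s|<\epsilon\})\leq\frac2{\pi|\beta|}\int\|[a,\alpha_t(a)]\|\,\Big|\int_0^{\epsilon t}\frac{\sin u}u\,\mathrm du\Big|\,\mathrm dt \ .
$$
The right hand side does not depend on $\omega$, and it tends to $0$ with $\epsilon$ by dominated convergence. Hence $\nu_\omega(\{0\})$ is the uniform limit of the continuous functions $\omega\mapsto\int f(s/\epsilon)\,\mathrm d\nu_\omega(s)$, where $f\in C_c^\infty(]-1,1[)$ and $f(0)=1$.
\end{proof}

\begin{proof}[Proof of 2) in Theorem \ref{main2}]
As in \cite{Th2}, we distinguish the temperatures by dimensions. Let $U_1,U_2,\dots$ be the bounded open intervals with rational endpoints which do not contain $0$. Let $H=\prod_{k\geq1}[0,1]^k$. Let $K_\beta$ be the set of $(x_k)\in H$ such that at most one block $x_k$ is non-zero and the coordinates of $x_k$ do not exceed the distance from $\beta$ to $\mathbb R\backslash U_k$. Then $K_0$ is a point, and $K_\beta$ is a wedge of cubes for $\beta\neq0$. It has an open subset homeomorphic to $\mathbb R^k$ if and only if $\beta\in U_k$. So the Bauer simplexes $P(K_\beta)$ are pairwise non-isomorphic, and infinite dimensional for $\beta\neq0$.

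There are retractions $\varrho_\beta:H\to K_\beta$ which are jointly continuous in $(\beta,x)$. To define them, first truncate the coordinates at the stated bounds. Then multiply each non-zero block $x_k$ by $(1-\max_{j\neq k}|x_j|/|x_k|)_+$, where $|x_k|$ is $2^{-k}$ times the largest coordinate of $x_k$.

Let $Q=P(H)$, embedded affinely in $\ell^2$, and let $S=\{(\beta,\mu):\mu\in P(K_\beta)\}$. We apply the recursion of Section \ref{inter} with the following charts. The cube $X\subseteq H$ is given by finitely many coordinates, with coordinate projection $\mathrm{pr}:H\to X$. We set $\phi(\beta,\mu)=(\varrho_\beta)_*\mu$ and $\psi(\beta,\mu)=\mathrm{pr}_*\mu$. The tube $W'$ is the part of $W$ where $\beta\notin I$ or $\|(\varrho_\beta\circ\mathrm{pr})_*\mu-\mu\|<\epsilon$. It contains $S$ when $X$ is large enough. With these charts $\kappa_n(\beta,x)$ is a point of $X_n$.

To carry out step 4), let $b$ be as in the proof of Proposition \ref{onto}. Using Bernstein polynomials, choose a polynomial map $H_n:[0,1]^2\times X_n\times X_{n+1}\to X_n$ within $\eta_n/2$ of
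$$
(m,z,w,x)\mapsto\big(1-(2z-1)^2\big)\kappa_n(b(m),x)+(2z-1)^2w \ .
$$
Let $J_n$ consist of $r_n+2$ groups with $N_n$ indices in each. Use one $(1,\ell)$-mode for the first group and one $(0,\ell)$-mode for the others. Define $h_n(\xi,x)=H_n(m,z,w,x)$, where $(m,z,w)$ is the vector of the averages of $\xi$ over the groups. When $\ell$ is small and $N_n$ is large, \eqref{mode} and the law of large numbers show that $b(m)$ is close to $\beta$ and $z$ is close to $\frac12$ with high probability. This gives \eqref{approx}. The configurations with $z=1$ give (A$_n$).

Let $c_n\geq1$ be a bound, for each component of $H_n$, on the sum over its monomials of the degree times the absolute value of the coefficient. Set $\bar c_n=c_1\cdots c_n$. If $a$ is a coordinate function on any $X_k$ and $i\in J_n$, then $I_i(a)\leq\bar c_n/N_n$. We take $\ell$ so small that $(r_n+2)\bar c_n\ell\leq2^{-n}$, which gives \eqref{sum}. Let $k_n(t)$ be the sum of $\|[\delta_t(e),e]\|$ over the projections $e$ of the two modes. We then take $N_n$ so large that $\bar c_n^{\,2}N_n^{-1}\int k_n(t)\,\mathrm dt\leq2^{-n}$.

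By Proposition \ref{limit} and Lemmas \ref{car} and \ref{iso}, we obtain an approximately inner flow $\alpha$ on the CAR algebra with KMS bundle $S$. It remains to estimate the commutators.

Let $\alpha^m$ be the product of the $\delta^i$ with $i\in J_1\cup\dots\cup J_{m-1}$. For $n\leq m$ let $\Omega_n^m(t)$ be the maximum of $\|[\alpha_t^m(a),a']\|$ over the coordinate functions $a,a'$ on $X_n$. Then $\Omega_m^m=0$. For $n<m$, the coordinates on $X_n$ are obtained by applying $H_n$ to the group averages of the projections $e_i$, $i\in J_n$, and the coordinates on $X_{n+1}$. At all times, each average commutes with the other averages and with the coordinates on $X_{n+1}$. Its commutator with its own translate has norm at most $k_n(t)/N_n$. Hence
$$
\Omega_n^m(t)\leq c_n^2\big(k_n(t)/N_n+\Omega_{n+1}^m(t)\big) \ .
$$
Iterating and letting $m\to\infty$, we get
$$
\|[\alpha_t(a),a']\|\leq\sum_{j\geq n}\bar c_j^{\,2}N_j^{-1}k_j(t) \ ,
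$$
which is integrable. Let $\mathcal A_n$ be the $*$-algebra generated by the coordinates on $X_n$ and the even polynomials in the factors of $D_{[n]}$. By the Leibniz rule, $\|[\alpha_t(a),a']\|$ is integrable for all $a,a'\in\mathcal A_n$. These algebras increase with $n$, and their union is dense.
\end{proof}

In the last construction the extremal KMS states form a connected space at each temperature. We do not know whether this is forced.

\begin{q}
Which proper simplex bundles with Bauer fibers are KMS bundles of $L^1$-asymptotically abelian flows on the CAR algebra? Can such a flow have exactly two extremal $\beta$-KMS states for some $\beta$?
\end{q}

\end{document}
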